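\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Frobenius and rational curves on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riedl and Woolf proved that a general Calabi-Yau or general type complete intersection in positive characteristic is not uniruled. We give a short proof using only coherent cohomology and the classical Cartier operator. Frobenius acts nilpotently on the top cohomology of the structure sheaf of a smooth projective uniruled variety, and one monomial example shows that it does not do so on a general complete intersection. The argument covers every prime and every non-Fano multidegree, and it yields a Zariski open set. We also shorten the deduction of the codimension bound for complete intersections containing a rational curve.
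\end{abstract}

\section{Introduction}

Over a field of characteristic zero, a smooth projective variety with a nonzero canonical form cannot be uniruled. Indeed, a uniruling would pull the form back to a nonzero canonical form on a product $B\times\PP^1$, and there are none. This applies to every smooth complete intersection which is Calabi-Yau or of general type.

In characteristic $p$ the uniruling may be inseparable, and then the pullback vanishes. The conclusion fails along with the argument: Shioda found unirational Fermat surfaces of arbitrarily high degree \cite{Sh}. Riedl and Woolf showed that such examples are special \cite[Theorem 1.1]{RW}, and the purpose of this paper is to give a simple proof of their theorem.

Fix integers $n>c\geq1$ and $d_1,\dots,d_c\geq1$, and put $d=\sum d_i$. Let $A_n$ be the vector space of tuples $f=(f_1,\dots,f_c)$ of forms of these degrees in $x_0,\dots,x_n$, and let $X_f\subset\PP^n$ be the zero scheme of $f$. The Calabi-Yau and general type cases are those with $d\geq n+1$.

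\begin{theorem}[Riedl--Woolf]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and suppose $d\geq n+1$. For all $f$ in a nonempty Zariski open subset of $A_n$, the scheme $X_f$ is a smooth variety of dimension $n-c$ which is not uniruled.
\end{theorem}

The idea is to repair the characteristic zero argument. By Serre duality, Frobenius is nilpotent on the top cohomology of $\OO$ exactly when the Cartier operator is nilpotent on canonical forms. The product $B\times\PP^1$ has this property. Its first formulation passes through the purely inseparable part of a uniruling, and its second passes through the separable part. So it suffices to find one complete intersection, however singular, on which Frobenius is not nilpotent, and then deform it.

The proof in \cite{RW} uses a decomposition of the diagonal, alterations, the $\ell$-adic hard Lefschetz theorem, and Katz's theorem on the coniveau of complete intersections. Later work gives other routes. One can combine the generic ordinarity of complete intersections, due to Illusie \cite{I} after work of Koblitz on the Hasse--Witt matrix \cite{Kob}, with the criteria of Patakfalvi--Zdanowicz \cite{PZ} or Patakfalvi \cite{P}. These criteria rest on the vanishing of top rational Witt vector cohomology for uniruled varieties, which goes back to Esnault \cite{Es}.

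The closest work is that of Baudin on quasi-$F$-split varieties \cite[\S3]{B}. He rules out uniruledness by using a Witt vector refinement $q^\infty S^0(X,\omega_X)$ of the Cartier-stable forms to produce canonical forms on generically finite covers of $X$. Our Proposition \ref{uniruled} should be regarded as the most basic case of that principle, and Proposition \ref{general} is a weak form of generic ordinarity. We claim neither statement as new. What we offer is a direct proof of each, so that the whole theorem follows from textbook facts, with no Witt vectors, Chow groups, or $\ell$-adic or $p$-adic cohomology. The strategy of using an invariant that is insensitive to inseparable maps is also older: see Sawin's \'etale obstruction \cite{Sa}, which builds on one of Ekedahl.

Riedl and Woolf deduce from Theorem \ref{main} a positive characteristic version of a result of Ein \cite{Ein}. In the last section we shorten this deduction as well.

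\begin{theorem}\label{curves}
In the setting of Theorem \ref{main}, the tuples $f$ for which $X_f$ contains a rational curve form a countable union of closed subsets of $A_n$, each of codimension at least $d-2n+c+1$. In particular, a very general hypersurface of degree $d\geq2n-1$ in $\PP^n$ contains no rational curve.
\end{theorem}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and varieties are integral. We allow $k$ to be countable. Theorem \ref{main} for an arbitrary field of characteristic $p$ follows by passing to its algebraic closure.

\section{Preliminaries on uniruledness and the Cartier operator}

This section fixes the definitions and recalls two standard tools.

\begin{definition}
A variety $X$ of dimension $m\geq1$ is \emph{uniruled} if there is a dominant rational map $B\times\PP^1\dashrightarrow X$ with $B$ a variety of dimension $m-1$.
\end{definition}

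For a $k$-scheme $V$, the map $a\mapsto a^p$ on $\OO_V$ induces a $p$-linear endomorphism $F$ of each $H^i(V,\OO_V)$. It acts on a \v Cech cocycle by raising the entries to the $p$th power.

Now let $V$ be a normal projective variety of dimension $m$. Write $\omega_V$ for the sheaf of rational $m$-forms which are regular on the smooth locus, or equivalently at all points of codimension one. This is the dualizing sheaf of $V$ \cite[Proposition 5.75]{KM}. Our first tool is Serre duality in top degree, which needs no Cohen--Macaulay hypothesis: $H^m(V,\omega_V)$ is one-dimensional, and multiplication
\begin{equation}\label{serre}
H^m(V,\OO_V)\times H^0(V,\omega_V)\longrightarrow H^m(V,\omega_V)
\end{equation}
is a perfect pairing.

Our second tool is the \emph{Cartier operator} $C$ on rational $m$-forms \cite[\S1.3]{BK}. Choose a separating transcendence basis $t_1,\dots,t_m$ of $k(V)$, and put $dt=dt_1\wedge\dots\wedge dt_m$. The monomials $t^I$ with $I\in\{0,\dots,p-1\}^m$ are a basis of $k(V)$ over $k(V)^p$, and
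\[
C\Bigl(\sum_I a_I^p\,t^I\,dt\Bigr)=a_{(p-1,\dots,p-1)}\,dt .
\]
By Cartier's theorem, $C$ does not depend on the choice of the $t_i$. Three properties can be read off from the formula.
\begin{enumerate}
\item[(a)] $C$ is additive, and $C(a^p\eta)=a\,C(\eta)$ for $a\in k(V)$.
\item[(b)] $C$ maps the sheaf $\omega_V$ to itself, surjectively over the smooth locus. To see this, take the $t_i$ to be local parameters at a smooth point. The $t^I$ are then a basis of the local ring over its subring of $p$th powers.
\item[(c)] Pullback of $m$-forms along a finite separable extension of function fields is injective and commutes with $C$, since the same $t_i$ serve for both fields.
\end{enumerate}

The duality between $F$ and $C$ is well known. We include a proof of the form we need.

\begin{lemma}\label{dual}
Let $V$ be a normal projective variety of dimension $m$, and let $e\geq1$. Then $F^e=0$ on $H^m(V,\OO_V)$ if and only if $C^e=0$ on $H^0(V,\omega_V)$.
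\end{lemma}

\begin{proof}
By (a) and (b), $C\colon F_*\omega_V\to\omega_V$ is a map of coherent sheaves whose cokernel is supported in dimension less than $m$. Since $H^m$ is right exact, $C$ acts surjectively on the one-dimensional space $H^m(V,\omega_V)$. This action is semilinear, so it is bijective. Applying (a) to \v Cech cocycles gives
\[
C^e\bigl(F^e(\alpha)\cdot\eta\bigr)=\alpha\cdot C^e(\eta)
\qquad\text{for }\alpha\in H^m(V,\OO_V),\ \eta\in H^0(V,\omega_V).
\]
Thus $F^e(\alpha)\cdot\eta=0$ if and only if $\alpha\cdot C^e(\eta)=0$. The lemma follows because \eqref{serre} is perfect.
\end{proof}

\section{Non-uniruledness of complete intersections}

In this section we prove Theorem \ref{main} by comparing two statements about the action of $F$ on top cohomology. It is not nilpotent for a general complete intersection with $d\geq n+1$, and it is nilpotent for a smooth projective uniruled variety.

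\subsection{Frobenius on complete intersections}

Put $m=n-c$, and let $T\subset A_n$ be the open set where $\dim X_f=m$. We start with an example. The computation is the one behind Hochster's formula for Stanley--Reisner rings \cite[\S5.3]{BH}.

\begin{lemma}\label{example}
If $d\geq n+1$, there is a $g\in T$ such that $F$ fixes a nonzero class in $H^m(X_g,\OO_{X_g})$.
\end{lemma}

\begin{proof}
Since $c\leq n+1\leq d$, we can partition $\{0,\dots,n\}$ into nonempty sets $P_1,\dots,P_c$ with $|P_i|\leq d_i$. Let $g_i$ be a monomial of degree $d_i$ whose variables are exactly the $x_j$ with $j\in P_i$. Then $X_g$ is supported on a union of linear spaces of codimension $c$, so $g\in T$.

Consider the \v Cech complex of $\OO_{X_g}$ for the standard affine cover. It is $\ZZ^{n+1}$-graded, because the equations are monomials, and its summand of multidegree zero consists of the cochains with constant entries. The intersection of the charts $\{x_j\neq0\}$, $j\in J$, meets $X_g$ exactly when $J$ contains none of the $P_i$. So this summand is the simplicial cochain complex of
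\[
\Delta=\{J\subset\{0,\dots,n\} : P_i\not\subset J\text{ for all }i\}.
\]
The complex $\Delta$ is the join of the boundaries of the simplices on $P_1,\dots,P_c$. It is therefore a sphere of dimension $\sum(|P_i|-1)-1=m$. A generator of $H^m(\Delta,k)$ is represented by a cocycle with entries in $\FF_p$, and $F$ fixes such a cocycle.
\end{proof}

\begin{proposition}\label{general}
If $d\geq n+1$, then $F$ is not nilpotent on $H^m(X_f,\OO_{X_f})$ for all $f$ in a nonempty open subset of $T$.
\end{proposition}

\begin{proof}
The schemes $X_f$, $f\in T$, all have the same Hilbert polynomial, so the universal family $\pi\colon\mathcal X\to T$ is flat. They satisfy $h^0(\OO)=1$ and $h^i(\OO)=0$ for $0<i<m$ \cite[Exercise III.5.5]{H}, so $r=h^m(\OO_{X_f})$ is constant too. By Grauert's theorem \cite[Corollary III.12.9]{H}, $R^m\pi_*\OO_{\mathcal X}$ is a vector bundle with fibers $H^m(X_f,\OO_{X_f})$.

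Extend the class of Lemma \ref{example} to a section $\alpha$ of this bundle near $g$. The $p$th power map of $\OO_{\mathcal X}$ acts on such sections, compatibly with restriction to fibers. The section $F^r(\alpha)$ is nonzero at $g$, hence at every $f$ in a neighborhood of $g$. But a nilpotent $p$-linear endomorphism of an $r$-dimensional space has vanishing $r$th power, since the kernels of its powers increase strictly until they fill the space.
\end{proof}

\subsection{Frobenius on uniruled varieties}

We now factor a uniruling into a purely inseparable map and a separable one. We use $F$ for the first and $C$ for the second.

\begin{proposition}\label{uniruled}
If $X$ is a smooth projective uniruled variety of dimension $m$, then $F$ is nilpotent on $H^m(X,\OO_X)$.
\end{proposition}

\begin{proof}
Choose a dominant rational map $Y=B\times\PP^1\dashrightarrow X$ with $\dim B=m-1$. We may take $B$ normal and projective. Let $E$ be the separable closure of $k(X)$ in the finite extension $k(Y)$, and choose $q=p^e$, $e\geq1$, with $k(Y)^q\subset E$.

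The ringed space $(Y,\OO_Y^q)$ is a Frobenius twist of $Y$, so it is a projective variety, with function field $k(Y)^q$. Let $Z$ be its normalization in $E$. This is a normal projective variety with function field $E$. Since $Y$ is normal, the integral closure of $\OO_Y^q$ in $E$ is $\OO_Y\cap E$. Thus $Z$ has the same underlying space as $Y$, and
\[
\OO_Y^q\subset\OO_Z\subset\OO_Y .
\]
In particular, the $q$th power map of $\OO_Z$ factors through $\OO_Y$. The map $F^e$ on $H^m(Z,\OO_Z)$ therefore factors through
\[
H^m(Y,\OO_Y)=H^m(B,\OO_B)=0 .
\]
By Lemma \ref{dual}, $C^e=0$ on $H^0(Z,\omega_Z)$.

Since $Z$ is normal and $X$ is projective, the rational map $Z\dashrightarrow X$ given by $k(X)\subset E$ is defined at every point of codimension one. Since $X$ is smooth, the sections of $\omega_X$ are regular $m$-forms on all of $X$, so they pull back to sections of $\omega_Z$. As $E/k(X)$ is separable, (c) shows that the resulting map
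\[
H^0(X,\omega_X)\longrightarrow H^0(Z,\omega_Z)
\]
is injective and commutes with $C$. Hence $C^e=0$ on $H^0(X,\omega_X)$. By Lemma \ref{dual} again, $F^e=0$ on $H^m(X,\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Bertini's theorem, $X_f$ is smooth for $f$ in a nonempty open subset of $T$, and it is connected because $h^0(\OO_{X_f})=1$. Since $T$ is irreducible, this subset meets the open set of Proposition \ref{general}. For $f$ in the intersection, Proposition \ref{uniruled} shows that $X_f$ is not uniruled.
\end{proof}

\subsection{Examples over finite fields}

As in \cite{RW}, one obtains a test for individual varieties.

\begin{corollary}
A smooth complete intersection $X$ of dimension $m\geq1$ over $\FF_q$ with $|X(\FF_q)|\not\equiv1\pmod p$ is not geometrically uniruled.
\end{corollary}

\begin{proof}
Write $q=p^a$. Fulton's trace formula \cite{F} says that the image of $|X(\FF_q)|$ in $\FF_q$ is $\sum_i(-1)^i\operatorname{tr}(F^a\mid H^i(X,\OO_X))$. The terms with $i<m$ add up to $1$. If $X$ is geometrically uniruled, the remaining term vanishes by Proposition \ref{uniruled}.
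\end{proof}

This covers the examples in \cite[\S3.3]{RW}, namely the Fermat hypersurfaces of degree $n+1$ with $p\equiv1\pmod{n+1}$. Riedl and Woolf also prove a finer test, with a congruence modulo $q$. It is not needed for either theorem, and our argument does not recover it.

\section{Absence of rational curves}

To prove Theorem \ref{curves}, we follow \cite[\S4]{RW} in using the method of Riedl and Yang \cite{RY}: start in the Calabi-Yau case and gain one in codimension with each hyperplane section. We replace their lemma on Grassmannians by an observation about translations of a vector space.

Fix the multidegree and an integer $\delta\geq1$, and let $n$ vary. Let $R_n\subset\PP^n\times A_n$ be the set of pairs $(x,f)$ such that $x$ lies on a rational curve of degree at most $\delta$ contained in $X_f$. This set is closed, because a limit of such curves is a union of such curves \cite[\S II.2]{K}. Let $o=(1:0:\dots:0)$, let $V_n\subset A_n$ be the codimension $c$ subspace of tuples vanishing at $o$, and let $S_n\subset V_n$ be the fiber of $R_n$ over $o$. The closed set $S_n$ contains $0$ and is stable under the group $\GL_n$ acting on $x_1,\dots,x_n$.

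\begin{lemma}\label{step}
If $S_{n+1}\neq V_{n+1}$, then $\codim(S_n,V_n)>\codim(S_{n+1},V_{n+1})$.
\end{lemma}

\begin{proof}
Setting $x_{n+1}=0$ defines a linear surjection $V_{n+1}\to V_n$. Let $W$ be the preimage of a component of $S_n$ of largest dimension. It is an irreducible closed subset of $S_{n+1}$, and its codimension in $V_{n+1}$ is $\codim(S_n,V_n)$.

If the inequality fails, then $W$ is a component of $S_{n+1}$, so it is stable under the connected group $\GL_{n+1}$. By construction, $W$ is also stable under adding any tuple divisible by $x_{n+1}$. Permuting the variables, we see that it is stable under adding any tuple divisible by $x_j$, for each $1\leq j\leq n+1$. These tuples span $V_{n+1}$. Hence $W=V_{n+1}$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
By Theorem \ref{main}, there is a smooth complete intersection of the given multidegree in $\PP^{d-1}$ which is not uniruled. Its rational curves of degree at most $\delta$ form a family of finite type, so they cannot cover it \cite[Proposition IV.1.3]{K}. Moving a point which they miss to $o$, we get $S_{d-1}\neq V_{d-1}$.

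By Lemma \ref{step} and descending induction, $\codim(S_n,V_n)\geq d-n$. All fibers of $R_n\to\PP^n$ are isomorphic to $S_n$, so
\[
\dim R_n\leq n+(\dim A_n-c)-(d-n).
\]
The projection $R_n\to A_n$ is proper, and each nonempty fiber contains a curve. Its image is therefore closed of codimension at least $d-2n+c+1$. Taking the union over all $\delta$ proves the theorem.
\end{proof}

For a uniruled complete intersection the fiber of $R_n\to A_n$ has dimension $n-c$ once $\delta$ is large. The same count therefore shows that the uniruled complete intersections lie in a countable union of closed subsets of codimension at least $d-n$, which is the other bound of \cite[\S4]{RW}.

\begin{thebibliography}{99}

\bibitem{B} J. Baudin, \emph{On the global and local geometry of quasi-$F$-split varieties with trivial canonical bundle}, arXiv:2607.20272.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. 231, Birkh\"auser, 2005.

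\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{Ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.

\bibitem{Es} H. Esnault, \emph{Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point}, Invent. Math. 151 (2003), 187--191.

\bibitem{F} W. Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. 42 (1978), 189--196.

\bibitem{H} R. Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{I} L. Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, in The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990.

\bibitem{Kob} N. Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. 31 (1975), 119--218.

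\bibitem{K} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{P} Zs. Patakfalvi, \emph{Pseudo-effectivity of the relative canonical divisor and uniruledness in positive characteristic}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Art. 7.

\bibitem{PZ} Zs. Patakfalvi and M. Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, arXiv:2006.04692.

\bibitem{RW} E. Riedl and M. Woolf, \emph{Rational curves on complete intersections in positive characteristic}, arXiv:1609.05958.

\bibitem{RY} E. Riedl and D. Yang, \emph{Rational curves on general type hypersurfaces}, J. Differential Geom. 116 (2020).

\bibitem{Sa} W. Sawin, \emph{$\overline{M}_{1,n}$ is usually not uniruled in characteristic $p$}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019), Art. 3.

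\bibitem{Sh} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974), 233--236.

\end{thebibliography}

\end{document}
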